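\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathcal{C}}
\title{The Exact Average Case Complexity of Symmetric Boolean Functions in Collocated Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a collocated network in which $n$ nodes hold blocks of independent Bernoulli measurements, and every node must compute a symmetric function of each instance with zero error. For every symmetric function and all nondegenerate marginal probabilities, we determine the least expected number of bits per instance over all interactive strategies. The answer is an explicit one-dimensional integral of a piecewise rational function.

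Kowshik and Kumar solved this problem for threshold functions within the class of coherent strategies, and conjectured that the restriction costs nothing. We show that it has a positive cost for every threshold function of two or more measurements. Their ordering rule remains the right one if it is applied to posterior probabilities, and if the selected node reveals its measurement only partially. We also show that the best strategy with $r$ rounds exceeds the optimum by $\Theta(r^{-2})$, unless the function is constant or always requires every measurement.

Finally, we prove a pathwise form of the optimality of this rule. It extends the ``run the middle'' theorem of Jacka, Warren and Windridge from the majority of three diffusions to any symmetric function of any number of diffusions.
\end{abstract}

\section{INTRODUCTION}
A sensor network is often deployed to answer one question about its measurements, such as whether a given number of alarms have been triggered. In a collocated network every transmission reaches every node, so each node can adapt what it says to all that has been said before. If the question is asked repeatedly, nodes can also code across a block of instances. We ask how many bits per instance are needed when interaction and block coding are both unrestricted.

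Kowshik and Kumar \cite{KK} considered independent Bernoulli measurements and the threshold function $\Pi_\theta$, which indicates whether at least $\theta$ measurements equal $1$. They called a strategy \emph{coherent} if a node that speaks about a sub-block reveals all its measurements in that sub-block. Among coherent strategies, they proved it optimal to begin with the node that has the $\theta$-th largest probability of a one, and to continue recursively \cite[Theorem 8]{KK}. They conjectured that no interactive strategy does better \cite[Conjecture 1]{KK}.

In Section \ref{sec_main}, we remove the restrictions to coherent strategies and to threshold functions. Theorem \ref{thm_main} gives the exact complexity of every symmetric function. The proof writes the binary entropy function as an integral of tent functions, one for each level $t\in(0,1)$. For a single tent the problem reduces to querying identically distributed bits, where the order of the queries is irrelevant. We then find one rule that is optimal for all levels at once. Theorem \ref{thm_rounds} determines the order of the penalty for using only $r$ rounds. It implies that the conjecture fails in every nondegenerate case.

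In Section \ref{sec_path}, we regard the posterior probabilities as random walks or diffusions, of which one may be advanced at a time. We show that the same rule minimizes the time to a decision in the stochastic order, and not only in expectation.

\section{RELATED WORK}
Zero-error block computation in collocated networks was introduced in \cite{GK}. The ordering problem for a single instance of a threshold function also arises in the testing of $k$-out-of-$n$ systems, where it was solved in \cite{BenDov,SB}.

For vanishing block error, Ma, Ishwar and Gupta \cite{MIG} expressed the optimal $r$-round rate as a minimum over $nr$ auxiliary random variables. For symmetric functions of identically distributed bits they gave upper and lower bounds, which are within a factor of two for uniform bits. Ma and Ishwar \cite{MIcoll} characterized the limit $r\to\infty$ through a separately concave envelope, and evaluated it numerically for the AND of three bits. We use this framework, and in effect compute the envelope for all symmetric functions.

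The exact values known in this area center on the AND function. The case of two nodes was solved by Ma and Ishwar \cite{MItwo} and by Braverman, Garg, Pankratov and Weinstein \cite{BGPW}. The latter also found a $\Theta(r^{-2})$ rate of convergence for that function. The idea of revealing a bit gradually comes from these works, and the failure of the conjecture of \cite{KK} for two nodes is implicit in them. Filmus, Hatami, Li and You \cite{FHLY} treated the AND of $n$ bits for distributions supported on inputs of weight $0$, $1$ and $n$. For $n\geq3$ this excludes all nondegenerate product distributions. For a two-party function of ternary inputs whose exact external information complexity is still unknown, see \cite{W}.

Jacka, Warren and Windridge \cite{JWW} proved that, to find the majority of the absorption points of three diffusions, it is stochastically fastest always to run the middle one. They conjectured the same for larger majorities. Gross \cite{Gross} studied a related model of fractional queries, and solved it for the OR function.

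Some of our tools are borrowed. Multilinear interpolation on a grid is a standard device for separately convex envelopes \cite{MP}. Our block codes use the strong functional representation lemma \cite{LE}. Section \ref{sec_path} uses the stacks of Diaconis and Fulton \cite{DF}, with an argument modeled on the least action principle for sandpiles \cite{FLP}.

\section{Average Case Block Computation of Symmetric Functions}\label{sec_main}
There are $n\geq2$ nodes. Node $i$ holds $N$ independent copies of a bit $X_i$ with $P(X_i=1)=p_i\in(0,1)$, and different nodes are independent. As in \cite{KK}, strategies are deterministic and collision-free. The bits broadcast so far determine whether communication has ended and, if not, who speaks next. Every node must compute $f$ on all $N$ instances, for every input.

Let $\C(f,p)$ be the infimum, over $N$ and over strategies, of the expected number of bits divided by $N$. By subadditivity this is also the limit as $N\to\infty$. In a \emph{round}, nodes $1,\ldots,n$ each send one prefix-free message, possibly empty. Let $\C_r(f,p)$ be the same infimum over strategies with at most $r$ rounds. We write $H$ for entropy in bits, and also for the binary entropy function.

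\subsection{The exact complexity}
Let $f(x)=g(x_1+\cdots+x_n)$, where $g$ takes values in any set. Call $j\in\{1,\ldots,n\}$ a \emph{jump} if $g(j-1)\neq g(j)$. A pair $(u,z)$ of nonnegative integers is \emph{open} if $u<j\leq n-z$ for some jump $j$. This means that $u$ ones and $z$ zeros do not yet determine $f$. For $t\in(0,1)$, put $D_t(u,z)=0$ if $(u,z)$ is not open, and otherwise
\begin{equation}\label{eq_D}
D_t(u,z)=1+tD_t(u+1,z)+(1-t)D_t(u,z+1).
\end{equation}
Thus $D_t(u,z)$ is the expected number of further bits that must be read when the unread bits are independent Bernoulli($t$). Explicitly, it is the sum of $\binom{k+l}{k}t^k(1-t)^l$ over all $k,l\geq0$ for which $(u+k,z+l)$ is open.

\begin{definition}[Rounding at level $t$]
Given $q\in[0,1]^n$, let $Y_1,\ldots,Y_n$ be independent with $\E Y_i=q_i$, where $Y_i\in\{0,t\}$ if $q_i\leq t$, and $Y_i\in\{t,1\}$ if $q_i>t$. Let $U$ and $Z$ count the $Y_i$ equal to $1$ and to $0$ respectively. Define
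\[
V_t(q):=\E D_t(U,Z).
\]
\end{definition}

\begin{theorem}\label{thm_main}
For every symmetric function $f$ and every $p\in(0,1)^n$,
\begin{equation}\label{eq_main}
\C(f,p)=\frac1{\ln2}\int_0^1V_t(p)\,dt.
\end{equation}
\end{theorem}
We prepare two lemmas, and prove the theorem in Section \ref{sec_pivot}.

\subsection{Reduction to signaling trees}
Consider a finite randomized protocol for one instance. At each internal vertex of a rooted tree, a designated node broadcasts a signal that selects a child. The law of the signal depends only on the vertex and on that node's bit. By Bayes' rule the bits are independent given any vertex. We call their vector $q$ of posterior probabilities the \emph{state}, and write $q_{(1)}\geq\cdots\geq q_{(n)}$ for its ordered coordinates.

A signal from node $i$ changes only $q_i$, replacing it by a random $q_i'$ with mean $q_i$. If $0<q_i<1$, every finitely supported law $\pi$ on $[0,1]$ with this mean can occur. Node $i$ sends the value $y$ with probability $\pi(y)y/q_i$ if $X_i=1$, and with probability $\pi(y)(1-y)/(1-q_i)$ if $X_i=0$.

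A state with $u$ coordinates equal to $1$ and $z$ equal to $0$ is \emph{terminal} if $(u,z)$ is not open. Equivalently, $q_{(j)}\in\{0,1\}$ for every jump $j$. These are exactly the states that determine $f$.

\begin{definition}[Signaling tree]
A signaling tree $T$ is a protocol as above with initial state $p$ and a terminal state at every leaf. Its cost is the mutual information between the input and the leaf, namely
\[
c(T):=\sum_iH(p_i)-\E\sum_iH(q_i^{\rm leaf}).
\]
\end{definition}

\begin{lemma}\label{lem_tree}
We have $\C(f,p)=\inf_Tc(T)$, and
\[
\inf_{{\rm depth}(T)\leq nr}c(T)\ \leq\ \C_r(f,p)\ \leq\inf_{{\rm depth}(T)\leq r}c(T).
\]
\end{lemma}
\textbf{Proof:} See Appendix \ref{app_tree}. This is a zero-error version of \cite[Corollary 1]{MIG}.

\subsection{The cost at a single level}
The probability that a coordinate $y$ is rounded to $t$ is the concave tent function
\begin{equation}\label{eq_tent}
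\phi_t(y)=\min\left\{\frac yt,\frac{1-y}{1-t}\right\}=\frac{1-y}{1-t}-\frac{(t-y)_+}{t(1-t)}.
\end{equation}
These functions decompose the entropy, since
\[
\int_0^1\phi_t(y)\,dt=\int_0^y\frac{1-y}{1-t}\,dt+\int_y^1\frac yt\,dt=H(y)\ln2.
\]
At a vertex $v$ with state $q$ and speaker $i$, let $\Delta_v(t):=\phi_t(q_i)-\E\phi_t(q_i')\geq0$. Telescoping gives
\begin{equation}\label{eq_ct}
c(T)=\frac1{\ln2}\int_0^1c_t(T)\,dt,\qquad
c_t(T):=\E\sum_v\Delta_v(t)=\sum_i\phi_t(p_i)-\E\sum_i\phi_t(q_i^{\rm leaf}).
\end{equation}
Here and below, $\sum_v$ runs over the internal vertices visited by the protocol.

Now round the $n-1$ coordinates other than $q_i$ at level $t$. Let $U'$ and $Z'$ count the resulting ones and zeros, and put
\[
\gamma_v(t):=P\big((U',Z')\text{ is open}\big).
\]

\begin{lemma}\label{lem_level}
For every signaling tree and every $t\in(0,1)$, we have $V_t(p)=\E\sum_v\gamma_v(t)\Delta_v(t)$. Consequently,
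\begin{equation}\label{eq_excess}
c_t(T)-V_t(p)=\E\sum_v\big(1-\gamma_v(t)\big)\Delta_v(t)\ \geq\ 0.
\end{equation}
\end{lemma}
\textbf{Proof:} For every outcome of the rounding,
\[
D_t(U,Z)=Y_iD_t(U'+1,Z')+(1-Y_i)D_t(U',Z'+1)+\mathbf 1\{Y_i=t\}\,\mathbf 1\{(U',Z')\text{ is open}\}.
\]
This is immediate if $Y_i\in\{0,1\}$. If $Y_i=t$, it is (\ref{eq_D}) when $(U',Z')$ is open, and all terms vanish otherwise. Taking expectations,
\[
V_t(q)=q_i\,\E D_t(U'+1,Z')+(1-q_i)\,\E D_t(U',Z'+1)+\gamma_v(t)\phi_t(q_i).
\]
The law of $(U',Z')$ does not depend on $q_i$, and $\E q_i'=q_i$. Hence the signal at $v$ lowers $V_t$ by $\gamma_v(t)\Delta_v(t)$ in expectation. Coordinates equal to $0$ or $1$ are rounded to themselves, so $V_t$ vanishes at terminal states. Summing along the protocol proves the lemma. $\Box$

\subsection{The pivot rule and the proof of Theorem \ref{thm_main}}\label{sec_pivot}
\begin{definition}[Pivot]
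Node $i$ is a pivot at the state $q$ if $0<q_i<1$ and $q_i=q_{(j)}$ for some jump $j$.
\end{definition}
A state is terminal exactly when it has no pivot. For $\Pi_\theta$ the only jump is $\theta$, so the initial pivot is the node selected in \cite{KK}. We let a pivot reveal just enough to move its posterior past that of a neighbor in the ranking.

\textbf{Proof of achievability:} Fix an integer $K\geq1$. Let the \emph{grid} consist of $p_1,\ldots,p_n$ and the points $\sin^2(\pi k/2K)$, $0\leq k\leq K$. We construct a tree $T_K$ whose posteriors all lie on the grid.

At a nonterminal state, let $j$ be the least jump with $0<q_{(j)}<1$, and choose $i$ with $q_i=q_{(j)}$. Write $o_1\geq\cdots\geq o_{n-1}$ for the other coordinates, with $o_0=1$ and $o_n=0$. Then $o_j\leq q_i\leq o_{j-1}$. Let $\alpha$ be the grid point immediately below $o_j$, or $0$ if $o_j=0$. Let $\beta$ be the grid point immediately above $o_{j-1}$, or $1$ if $o_{j-1}=1$. Node $i$ sends the binary signal that moves $q_i$ to $\alpha$ or to $\beta$.

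We first bound the depth. Each signal raises $q_{(j-1)}$ by one grid step, lowers $q_{(j+1)}$ by one grid step, or makes $q_{(j)}$ permanently $0$ or $1$, after which the coordinates are sorted again. More precisely, in the first two cases the sum of the grid indices of the top $j-1$ coordinates, minus that of the bottom $n-j$, increases by one. So each jump is used at most $n(K+n)$ times, and
\begin{equation}\label{eq_depth}
{\rm depth}(T_K)\leq n^2(K+n).
\end{equation}

Next, let $t\in(0,1)$ be a grid point, and consider any vertex $v$. If $t\notin(\alpha,\beta)$, then $\phi_t$ is affine on $[\alpha,\beta]$ and $\Delta_v(t)=0$. Otherwise $o_j\leq t\leq o_{j-1}$. At most $j-1$ of the other coordinates then exceed $t$, and at most $n-j$ are below $t$. Thus $U'<j\leq n-Z'$ always, and $\gamma_v(t)=1$. By (\ref{eq_excess}),
\[
c_t(T_K)=V_t(p)\quad\text{at every grid point }t\in(0,1).
\]

It remains to treat the other levels. Put $F(t)=t(1-t)V_t(p)$, with $F(0)=F(1)=0$. Between consecutive points of $\{0,p_1,\ldots,p_n,1\}$, the function $F$ is rational and has no pole in the closed interval. Indeed, rounding divides by $t$ only if $t\geq p_i$, and by $1-t$ only if $t<p_i$. Hence $|F''|\leq B$ on these intervals, for some $B=B(f,p)$.

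For a grid point $y$, the function $t(1-t)\phi_t(y)$ is affine in $t$ between grid points, and tends to zero at $t=0,1$. By (\ref{eq_ct}), $t(1-t)c_t(T_K)$ is therefore the piecewise linear interpolant of $F$ on the grid. Let $t$ lie between adjacent grid points $x=\sin^2\varphi$ and $y=\sin^2\varphi'$. The usual interpolation bound and the Cauchy--Schwarz inequality give
\begin{align}
c_t(T_K)-V_t(p)&\leq\frac B2\,\frac{(t-x)(y-t)}{t(1-t)}=\frac B2\left(1-\frac{xy}t-\frac{(1-x)(1-y)}{1-t}\right)\nonumber\\
&\leq\frac B2\left(1-\Big(\sqrt{xy}+\sqrt{(1-x)(1-y)}\Big)^2\right)=\frac B2\sin^2(\varphi'-\varphi)\leq\frac{B\pi^2}{8K^2}.\label{eq_err}
\end{align}
Integrate over $t$, let $K\to\infty$ and apply Lemma \ref{lem_tree}. This shows that $\C(f,p)$ is at most the right side of (\ref{eq_main}).

\textbf{Proof of lower bound:} By (\ref{eq_ct}) and (\ref{eq_excess}), every signaling tree costs at least the right side of (\ref{eq_main}). Lemma \ref{lem_tree} completes the proof. $\Box$

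\subsection{Discussion of Theorem \ref{thm_main}}
\begin{itemize}
\item[(a)] The integrand is piecewise rational, and its denominators are products of powers of $t$ and $1-t$. The integral is therefore always elementary. For the AND function with all $p_i=p$, the integrand is $(1-p^n)/(1-t)$ for $t<p$, and $p^n\sum_{k=1}^nt^{-k}$ for $t>p$. Hence
\[
\C(\Pi_n,p)=(1-p^n)\log_2\frac1{1-p}+p^n\log_2\frac1p+\frac1{\ln2}\sum_{k=1}^{n-1}\frac{p^{n-k}-p^n}k.
\]
\item[(b)] For the majority of three uniform bits, put $y=\max(t,1-t)$. Then $V_t=(4y^2+5y-1)/(8y^3)$, and $\C=1+\frac78\log_2e\approx2.262$. The best coherent strategy uses $2.5$ bits.
\item[(c)] For fixed $\theta$ and all $p_i=p$,
\[
\lim_{n\to\infty}\C(\Pi_\theta,p)=\theta\log_2(1/p).
\]
For $t>p$ we have $V_t\leq\theta/t$ and $V_t\to\theta/t$. For $t<p$ we have $V_t\leq\min(n,\theta/t)\,P({\rm Bin}(n,p-t)<\theta)$, which tends to zero boundedly. The limit follows by dominated convergence. The bound obtained in \cite[Theorem 9]{KK} is $\theta H(p)/p$, which is twice as large at $p=1/2$.
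\item[(d)] For the interval function $\mathbf 1\{1\leq X_1+X_2+X_3\leq2\}$ of uniform bits, $V_t=1/y+1/(8y^2)$ with $y$ as in (b). So $\C=2+\frac14\log_2e\approx2.361$. This is also a lower bound on the worst-case complexity. Hence the fooling set bound of \cite[Theorem 4]{KK}, which here is $\log_25\approx2.322$, is not tight.
\item[(e)] Since (\ref{eq_err}) is uniform in $t$, the same trees are asymptotically optimal when $H$ is replaced by $\int_0^1\phi_t\,w(t)\,dt$, for any integrable $w\geq0$. The optimal cost is then $\int_0^1V_t(p)w(t)\,dt$. The choice $w(t)=8t(1-t)$ gives the quadratic cost of \cite{Gross}.
\end{itemize}

\subsection{The number of rounds, and coherent strategies}
If $f$ has no jumps, nothing needs to be sent. If every $j\in\{1,\ldots,n\}$ is a jump, as for parity, every terminal state lies in $\{0,1\}^n$ and one round is optimal. In all other cases no bounded number of rounds is optimal.

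\begin{lemma}\label{lem_rounds}
Suppose that some but not all of $1,\ldots,n$ are jumps. There is $\kappa=\kappa(f,p)>0$ such that every signaling tree of depth at most $d$ satisfies $c(T)\geq\C(f,p)+\kappa/d^2$.
\end{lemma}
\textbf{Proof:} See Appendix \ref{app_rounds}.

\begin{theorem}\label{thm_rounds}
Suppose that some but not all of $1,\ldots,n$ are jumps. There are positive constants $\kappa_1,\kappa_2$, depending on $f$ and $p$, such that for all $r\geq1$,
\[
\kappa_1r^{-2}\leq\C_r(f,p)-\C(f,p)\leq\kappa_2r^{-2}.
\]
\end{theorem}
\textbf{Proof:} The lower bound follows from Lemmas \ref{lem_tree} and \ref{lem_rounds}. For large $r$, the upper bound follows from Lemma \ref{lem_tree}, (\ref{eq_depth}) and (\ref{eq_err}), with $K=\lfloor r/n^2\rfloor-n$. For the remaining $r$, use $\C_r\leq n$. $\Box$

\begin{corollary}
For all $n\geq2$, $1\leq\theta\leq n$ and $p\in(0,1)^n$, the optimal coherent rate for $\Pi_\theta$ is strictly larger than $\C(\Pi_\theta,p)$.
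\end{corollary}
\textbf{Proof:} The optimal coherent rate is the cost of a tree in which each speaker announces its bit. Such a tree has depth at most $n$, so Lemma \ref{lem_rounds} applies. $\Box$

\begin{remark}
The lower bound proposed in \cite{KK} minimizes entropy over the partitions produced by deterministic protocols for one instance. It does not hold for block strategies, because the rest of a node's block can serve as private randomness for any given instance.
\end{remark}

\begin{remark}
By \cite[Corollary 1]{MIG}, the optimal $r$-round rate with vanishing block error is the least cost of a signaling tree in which nodes $1,\ldots,n$ speak in turn $r$ times. This rate obeys the two bounds of Lemma \ref{lem_tree}. So Theorems \ref{thm_main} and \ref{thm_rounds} also give the infinite-message rate of \cite{MIcoll} and the speed of convergence to it.
\end{remark}

\subsection{Extension to the $MAX$ function}
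\begin{corollary}
Let the $X_i$ be independent, each with full support on $\{0,\ldots,L\}$. Let $E_k$ be the event $\{\max_iX_i\leq k\}$, and put $p_i^{[k]}=P(X_i=k\mid X_i\leq k)$. The average case complexity of $\max_iX_i$ is
\[
\sum_{k=1}^LP(E_k)\,\C(\Pi_1,p^{[k]}).
\]
\end{corollary}
\textbf{Proof:} Let $B^k=(\mathbf 1\{X_i=k\})_{i\leq n}$. For $k=L,\ldots,1$ in turn, compute the OR of $B^k$ on the instances where $E_k$ holds. This achieves the stated rate.

For the lower bound, proceed as in Appendix \ref{app_tree}, fixing one instance $X$ and all earlier ones. If $M$ is the transcript, the chain rule gives $I(X;M)\geq\sum_kP(E_k)I(B^k;M\mid E_k)$. Given $E_k$, the nodes are still independent and $M$ determines the OR of $B^k$. So $I(B^k;M\mid E_k)$ is the cost of a signaling tree for $\Pi_1$ with initial state $p^{[k]}$. $\Box$

\section{Pathwise Optimality of the Pivot Rule}\label{sec_path}
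We now view the $n$ coordinates of the state as particles. Terminal states and pivots are defined as before.

\subsection{Random walks}
Let the particles live on a finite grid in $[0,1]$ whose endpoints $0$ and $1$ are absorbing. A \emph{step} moves one particle from an interior level $t$ to an adjacent level. Its outcome, which includes the direction and a nonnegative duration, is drawn independently of the past from a law that depends only on $t$. We assume that both directions have positive probability.

A \emph{policy} chooses the next particle using past outcomes and independent randomness. It may stop only in a terminal state. A \emph{pivot policy} always moves a pivot, and stops when there is none.

\begin{theorem}\label{thm_walk}
A pivot policy and an arbitrary policy with the same initial state can be coupled so that, almost surely, the pivot policy takes no more steps from any level and uses no more total time.
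\end{theorem}
\textbf{Proof:} Place an infinite stack of independent outcomes at each interior level. Run both policies on the same stacks, so that the $k$-th step from a level uses the $k$-th outcome there, whichever particle takes it. Each policy then has its correct law. Let $N_t$ be the total number of steps that the arbitrary policy takes from $t$. It suffices to show that the pivot policy never exceeds these counts.

Suppose that it is about to exceed one for the first time, at level $t$. Its current counts satisfy $N_y^*\leq N_y$ for all $y$, and $N_t^*=N_t$. Since it moves a pivot, there is a jump $j$ such that at most $j-1$ particles are above $t$ and at most $n-j$ are below $t$.

The number of particles above $t$ equals its initial value, plus the number of upward steps from $t$, minus the number of downward steps from the next level above $t$. The arbitrary policy makes the same number of the former steps, and at least as many of the latter. So it ends with at most $j-1$ particles above $t$. Symmetrically, it ends with at most $n-j$ below $t$. Its final state has $q_{(j)}=t$ and is not terminal, a contradiction. $\Box$

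\subsection{Diffusions}
We adopt the model of \cite{JWW}, in natural scale. Let $Q_1,\ldots,Q_n$ be independent diffusions $dQ_i=\sigma(Q_i)\,dW_i$, started at $p_i$ and absorbed at $0$ and $1$. Here the $W_i$ are Brownian motions, and $\sigma$ is continuous and positive on $[0,1]$.

An \emph{allocation} is a coordinatewise nondecreasing process $A(s)\in[0,\infty)^n$ with $\sum_iA_i(s)=s$. For each $a\in[0,\infty)^n$, the event $\{A(s)\leq a\}$ must be determined by the paths $Q_i$ up to the times $a_i$. The decision time $\tau$ is the first $s$ at which the state $(Q_i(A_i(s)))_{i\leq n}$ is terminal.

We say that $A_i$ increases at $s$ if $A_i(s')>A_i(s)$ for all $s'>s$. A \emph{pivot allocation} is one in which, before time $\tau$, $A_i$ increases only when $i$ is a pivot. For the majority of an odd number of diffusions, this is the rule ``run the middle''.

\begin{theorem}\label{thm_diff}
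For every $n$ and every symmetric $f$, let $\tau^*$ be the decision time of a pivot allocation and $\tau$ that of any allocation. Then $P(\tau^*>s)\leq P(\tau>s)$ for all $s\geq0$.
\end{theorem}
\textbf{Proof:} See Appendix \ref{app_diff}.

\begin{remark}
For the majority of three, \cite{JWW} also proves that a pivot allocation exists and is unique. We do not address those two questions for general $n$. Independently of them, inequality (\ref{eq_limit}) below shows that pivot policies on finer and finer grids approach the optimum over all allocations.
\end{remark}

\section{Concluding remarks}
We have determined the average case block complexity of every symmetric function of independent bits in a collocated network, together with the order of the penalty for bounded interaction. For threshold functions, the optimal order of transmissions is that of \cite{KK}, applied afresh to the posteriors after each small disclosure.

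Two neighboring problems remain open. The first is the exact worst-case complexity of interval functions, where we have shown only that the known lower bound can fail to be tight. The second is the average case with correlated measurements. Our proofs use independence both in the reduction to one instance and in the decomposition by levels.

\appendix
\subsection{Proof of Lemma \ref{lem_tree}}\label{app_tree}
\textbf{Achievability:} We use the strong functional representation lemma \cite[Theorem 1]{LE}. For finitely valued $(X,S)$, there are a random variable $R$ independent of $X$ and a function $\Gamma$ such that $(X,\Gamma(X,R))$ has the law of $(X,S)$, and
\[
H(\Gamma(X,R)\mid R)\leq I(X;S)+\log_2(I(X;S)+1)+4.
\]

Fix a tree $T$. Let $I_v\leq1$ be the mutual information between the speaker's bit and its signal at the vertex $v$, so that $c(T)=\E\sum_vI_v$. For each $v$ and each $m\leq N$, apply the lemma to $m$ independent copies of this bit and signal. Take the resulting variables $R_{v,m}$ to be independent, and suppose for now that all nodes know them.

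Process the vertices in order of depth. If $m$ instances have reached $v$, its speaker computes their signals using $R_{v,m}$. It broadcasts them with a Huffman code for their law given $R_{v,m}$. By induction, the inputs and signals have the same joint law as in $N$ independent runs of $T$. In particular, given the earlier signals, the speaker's $m$ bits have the law for which $R_{v,m}$ was designed, and are independent of $R_{v,m}$. The error probability is therefore zero, and the expected length is at most
\[
Nc(T)+|T|\,(\log_2(N+1)+5).
\]
There are finitely many inputs, each of positive probability. So almost every value of $(R_{v,m})$ gives a deterministic strategy that is correct on all inputs, and one such value meets the length bound. All vertices of a given depth can be handled in one round. Letting $N\to\infty$ gives both upper bounds.

\textbf{Lower bound:} Let $M$ be the transcript of a correct strategy, and let $X(1),\ldots,X(N)$ be the instances. The inputs that produce a given transcript form a product set. On this set the block of function values depends only on node $1$'s data, and also only on node $2$'s data, so it is constant. Transcripts are prefix-free, so their expected length is at least
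\[
H(M)=\sum_{m=1}^NI\big(X(m);M\mid X(1),\ldots,X(m-1)\big).
\]
Fix $m$ and the values of the earlier instances. Given these and any initial part of the transcript, the nodes' blocks are independent. Hence the law of the next message given $X(m)$ depends only on the speaker's bit in $X(m)$. The messages thus form a signaling tree for $X(m)$, of depth at most $nr$ if the strategy has $r$ rounds. Each term in the sum is an average of costs of such trees. $\Box$

\subsection{Proof of Lemma \ref{lem_rounds}}\label{app_rounds}
We show that, with probability bounded below, a certain order statistic must cross a fixed interval, and that crossing a length $\xi$ in one signal wastes an amount of order $\xi^3$. All constants depend only on $f$ and $p$. We use the conventions $q_{(0)}=1$ and $q_{(n+1)}=0$.

\emph{Step 1: Reaching a suitable state.} Let $\rho=\sum_iH(p_i)-\C(f,p)$. If the nodes announce their bits in order, the last node can remain silent with positive probability, since some $j$ is not a jump. Hence $\rho>0$. We may assume that $c(T)\leq\C(f,p)+\rho/2$, so that $\E\sum_iH(q_i^{\rm leaf})\geq\rho/2$.

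Choose $\eta\in(0,1/2)$ with $nH(\eta)\leq\rho/4$. With probability at least $\rho/(4n)$, some posterior ends in $[\eta,1-\eta]$. Choose $\lambda>0$ so that all $p_i\in[\lambda,1-\lambda]$ and $2n\lambda/\eta\leq\rho/(8n)$. Posteriors are martingales, so one that falls below $\lambda$ ends at or above $\eta$ with conditional probability at most $\lambda/\eta$. The mirror statement also holds. Thus, with probability at least $\rho/(8n)$, all of the following occur:
\begin{itemize}
\item some posterior ends in $[\eta,1-\eta]$;
\item every posterior that ends at or above $\eta$ is always at least $\lambda$;
\item every posterior that ends at or below $1-\eta$ is always at most $1-\lambda$.
\end{itemize}

Consider such a run, ending with $u$ ones and $z$ zeros. Let $[a,b]\supseteq[u,n-z]$ be a maximal interval on which $g$ is constant. Then $a<b$, and throughout the run $q_{(a+1)}\geq\lambda$ and $q_{(b)}\leq1-\lambda$.

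Put $h=\lambda/(8n)$ and $\epsilon=h/(4n)$. The conditions $q_{(a)}\geq1-\epsilon$ and $q_{(b+1)}\leq\epsilon$ both hold at the end. They do not both hold at the start, since $[a,b]\neq[0,n]$. One signal cannot raise one order statistic and lower another, so at some time exactly one condition holds.

The two cases are exchanged by complementing all bits, and there are at most $n$ choices of $[a,b]$. We may therefore fix $[a,b]$ and assume that, with probability at least $\rho/(16n^2)$, the protocol visits a state with
\begin{equation}\label{eq_state}
q_{(a)}<1-\epsilon,\qquad q_{(a+1)}\geq\lambda,\qquad q_{(b+1)}\leq\epsilon.
\end{equation}
In particular $a\geq1$, and $a$ is a jump.

\emph{Step 2: A forced crossing.} Condition on the first vertex at which (\ref{eq_state}) holds. Let $S_1$ be the top $a-1$ nodes there, and $S_0$ the bottom $n-b$ nodes. With conditional probability at least $\epsilon^n$, the input has its ones exactly on $S_1$.

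Given this input, Bayes' rule shows that $1/q_k$ for $k\in S_1$, and $q_k/(1-q_k)$ for $k\in S_0$, are nonnegative supermartingales. By the maximal inequality, with probability at least $1/2$ none of them ever exceeds $2n$ times its starting value. In that case the posteriors in $S_1$ stay at or above $4h$, and those in $S_0$ stay at or below $h$.

The input has weight $a-1$ and $a$ is a jump, so the final state has $q_{(a)}=0$. Hence $q_{(a+1)}$ falls from at least $\lambda$ to $0$, and crosses $[2h,3h]$. The event $G$ that all this happens satisfies $P(G)\geq\rho\epsilon^n/(32n^2)$.

\emph{Step 3: The cost of crossing.} Consider a signal at a vertex $v$ with speaker $i$, which takes the state from $q$ to $q'$. Order the other coordinates as $o_1\geq\cdots\geq o_{n-1}$, with $o_0=1$ and $o_n=0$. If $o_{a-1}\geq4h$, $o_b\leq h$ and $q'_{(a+1)}<q_{(a+1)}$, let $\xi_v$ be the length of
\[
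[q'_{(a+1)},q_{(a+1)}]\cap[2h,3h].
\]
Otherwise let $\xi_v=0$. On $G$, the nodes of $S_0\cup S_1$ cross no level in $[2h,3h]$ after (\ref{eq_state}) is reached. So the crossing in Step 2 is made by other speakers, and $\sum_v\xi_v\geq h$. There are at most $d$ signals, so $\sum_v\xi_v^3\geq h^3/d^2$ on $G$.

Suppose that $\xi_v>0$, and write the intersection as $[x,x+\xi_v]$. For each $t$ in its interior, the number of coordinates above $t$ drops from $a+1$ to $a$. Hence $q_i'\leq x$ and $q_i,o_a\geq x+\xi_v$. If $o_1,\ldots,o_a$ are rounded to $1$ and $o_b,\ldots,o_{n-1}$ are rounded to $0$, then $(U',Z')$ is not open. For such $t$ we therefore have
\[
1-\gamma_v(t)\geq\prod_{k=1}^a(o_k-t)\prod_{k=b}^{n-1}(t-o_k)\geq h^n(x+\xi_v-t).
\]
By (\ref{eq_tent}), $\Delta_v(t)\geq\E(t-q_i')_+$ whenever $t<q_i$. Taking expectations over the signal at $v$,
\[
\int_0^1(1-\gamma_v(t))\Delta_v(t)\,dt\geq\E\int_0^{q_i}(1-\gamma_v(t))(t-q_i')_+\,dt\geq\frac{h^n}6\,\E\xi_v^3.
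\]
Integrating (\ref{eq_excess}) and using Theorem \ref{thm_main}, we obtain $c(T)-\C(f,p)\geq P(G)h^{n+3}/(6d^2)$. $\Box$

\subsection{Proof of Theorem \ref{thm_diff}}\label{app_diff}
Take a grid of mesh at most $\delta$ that contains $0$, $1$ and all $p_i$. Cut each path $Q_i$ into steps, where a step runs from a grid level until an adjacent level is hit. Regard the whole path segment as the outcome of the step. This is the model of Theorem \ref{thm_walk}, and every step preserves the mean position. Let $\tau_\delta$ be the total duration of a pivot policy. Let $\omega_\delta$ be the longest duration of a step in the $n$ paths. Almost surely the paths are absorbed in finite time, and are constant on no interval before then. Hence $\omega_\delta\to0$ almost surely as $\delta\to0$.

An allocation induces a policy, which performs whole steps in the order in which the allocation begins them before time $\tau$. Ties are broken by index, and if $\tau=\infty$ the policy is completed arbitrarily. For every $\epsilon>0$, the choice of the next step is determined by the paths up to $\epsilon$ beyond the steps already performed. By the strong Markov property and Blumenthal's zero-one law, the next outcome has the required law given the past. The duration of the induced policy is at most $\tau+n\omega_\delta$. So Theorem \ref{thm_walk} gives, for every bounded nondecreasing Lipschitz function $\psi$,
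\begin{equation}\label{eq_limit}
\limsup_{\delta\to0}\E\psi(\tau_\delta)\leq\E\psi(\tau).
\end{equation}

Now take a pivot allocation, and let $\tau^*_\delta\geq\tau^*$ be the duration of its induced policy. Couple this policy with the pivot policy as in Theorem \ref{thm_walk}. Let $N_t\geq N_t^*$ be the numbers of steps from level $t$ under the induced policy and the pivot policy respectively. We claim that $\E(\tau^*_\delta-\tau_\delta)\to0$.

The telescoping in Lemma \ref{lem_level} applies to both policies, since $V_t$ is bounded and both stop almost surely. At an interior grid level $t$, the quantity $\Delta_v(t)$ is a fixed positive number for steps from $t$, and is zero for all other steps. The pivot policy has $\gamma_v(t)=1$ at each step from $t$. Equating the two expressions for $V_t(p)$ gives
\[
\E N_t^*=\E\sum_{v:\text{ step of the induced policy from }t}\gamma_v(t).
\]

When the allocation begins a step from $t$, there is a jump $j$ such that at most $j-1$ diffusions are above $t$ and at most $n-j$ are below $t$. The positions of the induced policy are within $\delta$ of those of the diffusions. For $t\in[\eta,1-\eta]$, a diffusion that is not above $t$ thus contributes to $U'$ with probability at most $\delta/\eta$, and likewise for $Z'$. Hence $\gamma_v(t)\geq1-n\delta/\eta$, and $\E(N_t-N_t^*)\leq(n\delta/\eta)\,\E N_t$.

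Multiply by the mean duration of a step from $t$, and sum over levels. By Wald's identity,
\[
\E(\tau^*_\delta-\tau_\delta)\leq\frac{n\delta}\eta\,\E\zeta+\E\zeta_{\eta+\delta}.
\]
Here $\zeta$ is the sum of the $n$ absorption times, and $\zeta_x$ is the part of it spent within distance $x$ of $\{0,1\}$. Since $\E\zeta<\infty$, letting $\delta\to0$ and then $\eta\to0$ proves the claim.

It follows that $\E\psi(\tau^*)\leq\E\psi(\tau^*_\delta)\leq\E\psi(\tau_\delta)+o(1)$. Together with (\ref{eq_limit}), this gives $\E\psi(\tau^*)\leq\E\psi(\tau)$ for every such $\psi$, which is the asserted stochastic order. $\Box$

\end{document}
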